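\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,framed}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Limit cones of finitely generated linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a semisimple linear real Lie group. Benoist determined which cones are limit cones of Zariski-dense discrete subgroups of $G$, realizing them by infinitely generated groups. We prove that finitely generated groups suffice when $G$ has real rank at most two, and in every rank when the cone is polyhedral and avoids the walls. Conversely, we prove that they do not suffice in rank at least three, apart from four root systems which we leave open.

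Over a non-Archimedean local field, we determine all the cones that avoid the walls and are limit cones of finitely generated Zariski-dense discrete subgroups.
\end{abstract}

\section{Introduction}

This paper is about the constraints that finite generation puts on the asymptotic shape of a Zariski-dense discrete subgroup of a semisimple group.

\subsection{}
Let $G$ be a connected semisimple linear real Lie group of real rank $r\geq1$. Let $\fa$ be a Cartan subspace, $\Sigma$ the restricted root system, $\fa^+$ a closed Weyl chamber, $\fa^{++}$ its interior and $\imath$ the opposition involution. We write $\mu,\lambda:G\to\fa^+$ for the Cartan and Jordan projections. The \emph{limit cone} $\ell_\Gamma$ of a subsemigroup $\Gamma$ is the closed cone generated by the rays through $\lambda(\Gamma)$. We call a nonzero closed cone $\Omega\subset\fa^+$ \emph{symmetric} if $\imath\Omega=\Omega$, and \emph{regular} if $\Omega\setminus\{0\}\subset\fa^{++}$.

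A subsemigroup is \emph{discrete} if it meets every compact set in a finite set. If $\Gamma$ is finitely generated, we write $|\gamma|$ for the word length, and we say that $\Gamma$ is \emph{undistorted} if $\|\mu(\gamma)\|\geq c|\gamma|-C$ for some constants $c,C>0$.

By Benoist's theorem \cite[1.2]{Be}, the limit cones of Zariski-dense discrete subsemigroups are exactly the closed convex cones of $\fa^+$ with nonempty interior. Those of Zariski-dense discrete subgroups are exactly the symmetric ones among them. The groups constructed there are free of infinite rank.

\subsection{}
Our main result says when this theorem can be strengthened to give finitely generated groups.

\begin{theorem*}
Let $G$ be a connected semisimple linear real Lie group of real rank $r\geq 1$.
\begin{enumerate}[label=\alph*)]
\item Let $\Omega\subset\fa^+$ be a symmetric closed convex cone with nonempty interior. Suppose that $r\leq2$, or that $\Omega$ is regular and polyhedral. Then $\Omega$ is the limit cone of a finitely generated free Zariski-dense discrete subgroup of $G$.
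\item Suppose that $r\geq3$.
\begin{enumerate}
\item[$\alpha$)] If $\Sigma$ is not of type $F_4$, there is a regular closed convex cone with nonempty interior which is not the limit cone of any finitely generated Zariski-dense discrete subsemigroup of $G$.
\item[$\beta$)] If $\Sigma$ is not of type $A_3$, $A_4$, $E_6$ or $F_4$, this cone can be chosen symmetric.
\item[$\gamma$)] For every $\Sigma$, the limit cones of finitely generated undistorted Zariski-dense subgroups form a meagre subset of the space of symmetric closed convex cones.
\end{enumerate}
\end{enumerate}
\end{theorem*}

Thus, outside four irreducible root systems, \emph{all the cones of Benoist's theorem are realized by finitely generated groups if and only if $r\leq2$}. We do not know whether $\beta$) holds for these four systems. For them, we prove the statement about groups only in the weaker form $\gamma$).

\begin{example*}
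Let $G=\SL(n,\R)$, so that $\mu(g)$ is the list of the logarithms of the singular values of $g$. For $n\leq3$, every symmetric closed convex cone with nonempty interior is realized by a finitely generated group. For $n\geq6$ this is false: a Baire generic symmetric convex cone close to the half-line spanned by $(1,0,\dots,0,-1)$ is a counterexample. The cases $n=4,5$ are settled here for semigroups but not for groups.
\end{example*}

\subsection{}
The difficulty in b) is that a finitely generated group with regular limit cone can be distorted, as a Fuchsian group with cusps already shows. We overcome it by finding cones whose position alone rules out distortion.

\begin{theorem*}
Suppose that $r\geq3$ and that $\Sigma$ is not of type $A_3$, $A_4$, $E_6$ or $F_4$. There is a nonempty open cone $\cC=\imath\cC\subset\fa^{++}$ such that every finitely generated Zariski-dense discrete subgroup $\Gamma$ with $\ell_\Gamma\subset\cC\cup\{0\}$ is undistorted.
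\end{theorem*}

These groups are therefore Borel Anosov \cite{KLP,BPS}.

In the other direction, the construction used for a) answers negatively a question asked in \cite[4.6]{Be}.

\begin{corollary*}
If $r\geq2$, there is a finitely generated Zariski-dense discrete subgroup $\Gamma$ of $G$ such that $\lambda(\Gamma)$ is not contained in any bounded neighborhood of $\mu(\Gamma)$.
\end{corollary*}

\subsection{}
Over a non-Archimedean local field, the limit cones of Zariski-dense subgroups were described by Benoist \cite[1.4]{Be} and Quint \cite{Qu}. For regular cones, we can say exactly what finite generation adds.

\begin{theorem*}
Let $k$ be a non-Archimedean local field and $G$ the group of $k$-points of a connected semisimple $k$-group. A regular cone is the limit cone of a finitely generated Zariski-dense discrete subgroup of $G$ if and only if it is symmetric, convex, polyhedral and rational.
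\end{theorem*}

The cone may have empty interior. Since there are only countably many such cones, finitely generated groups already fail to give all limit cones in rank two.

\subsection{}
The closest earlier result to Theorem 1.2.a is due to Breuillard and Sert \cite[Theorem 1.5]{BS}. They realize every polytope of $\fa^+$ with nonempty interior as the joint spectrum of a finite set. This gives every polyhedral cone with nonempty interior as the limit cone of a finitely generated Zariski-dense discrete \emph{semigroup}. For groups, Danciger, Gu\'eritaud and Kassel \cite{DGK} and Nolte \cite{No} have constructed families of polyhedral limit cones in products of copies of $\PSL(2,\R)$. The paper \cite{DGK} also contains non-polyhedral examples, so that Theorem 1.4 has no real analog.

Our construction is a variant of the Schottky construction of \cite{Be}. Continuity of the limit cone of a Borel Anosov group is known \cite{BS,DO}; we need a Lipschitz version of it. Theorem 1.3 rests on the principle that slow growth prevents distortion, which Liu and Wang established in negative curvature \cite{LW1,LW2}. Our proof is different. It uses an estimate of the kind that underlies the avalanche principle \cite{GS}, and is in the spirit of \cite{BG}. The finite graph of 6.1 is the usual tool for rotation sets of subshifts of finite type \cite{Zi}.

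Section 2 collects estimates on products. Section 3 contains the construction of groups. Section 4 proves Theorem 1.3, section 5 deduces Theorem 1.2.b, and section 6 treats non-Archimedean fields.

\section{Preliminaries}

\subsection{Projections and representations}

The field $k$ is $\R$ or a non-Archimedean local field. In the second case we keep the conventions of \cite[2.3, 2.4]{Be} on the Cartan decomposition, and $\fa$, $\fa^+$ stand for the space and the cone denoted there by $A^\bullet$, $A^\times$. A character $\chi$ of the maximal split torus is identified with the linear form $\log|\chi|$ on $\fa$. A vector is then \emph{rational} if all these forms take on it values in $\mathbb{Q}\log|k^*|$, and a polyhedral cone is rational if it is generated by rational vectors. The map $\lambda$ takes rational values. In both cases, we endow $\fa$ with a Euclidean norm invariant under the Weyl group.

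Let $\alpha_1,\dots,\alpha_r$ be the simple roots. For each $i$ there is an irreducible representation $\rho_i:G\to\SL(V_i)$ whose highest weight $\chi_i$ is a positive multiple of the $i$-th fundamental weight and has multiplicity one. Its other weights are at most $\chi_i-\alpha_i$ \cite[2.5]{Be}. We endow $V_i$ with the sup norm of a basis, and we define $N_i(g)\geq0$ and $\nu(g)\in\fa$ by
\[N_i(g)=\chi_i(\nu(g))=\log\|\rho_i(g)\|.\]
We use the following facts from \cite[2.3--2.5, 4, 4.6]{Be}.
\begin{enumerate}[label=(F\arabic*)]
\item The map $\mu$ is proper and $\nu-\mu$ is bounded. We have $\mu(g^{-1})=\imath\mu(g)$ and $\lambda(g)=\lim\frac1n\mu(g^n)$, and $e^{\chi_i(\lambda(g))}$ is the spectral radius of $\rho_i(g)$.
\item If $x,y$ stay in a compact set, then $\mu(xgy)-\mu(g)$ is bounded uniformly in $g$.
\item If $\Gamma$ is a Zariski-dense subsemigroup, then $\ell_\Gamma$ is convex, it is the asymptotic cone of $\mu(\Gamma)$, and $\mu(\Gamma)$ lies in a bounded neighborhood of $\ell_\Gamma$.
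\end{enumerate}

Given a finite generating set of a semigroup, we call a word \emph{geodesic} if no shorter word has the same value in $G$. The empty word has value $1$. Subwords of a geodesic word are geodesic.

\subsection{Products of operators close to rank one}

Let $[g]$ denote the image of $g\in G$ in $\prod_i\mathbb{P}(\End V_i)$. A point of this product has \emph{rank one} if all its components do. A pair $(p,p')$ of such points is \emph{composable} if, for every $i$, the product of the $i$-th components of $p$ and $p'$ is nonzero.

\begin{lemma*}
Let $P$ be a finite set of points of rank one. There are neighborhoods $O_p$ of the points $p\in P$ and a constant $C$ with the following property. If $[g_j]\in O_{p_j}$ for $1\leq j\leq n$ and all the pairs $(p_j,p_{j+1})$ are composable, then
\[\Big\|\mu(g_1\cdots g_n)-\sum_j\mu(g_j)\Big\|\leq Cn.\]
\end{lemma*}

\begin{proof}
Fix $i$, and represent the $i$-th components of the points of $P$ by operators of norm one, denoted by the same letters. Let $c\in(0,1]$ be a lower bound for $\|pp'\|$ over composable pairs, and let $\eta=c^2/6$. We choose the neighborhoods so that some multiple $h_j$ of $\rho_i(g_j)$ satisfies $\|h_j-p_j\|\leq\eta$.

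Suppose that $\|p_jv\|\geq\frac c2\|v\|$. Then $\|h_jv\|\geq\frac c3\|v\|$. Since $p_j$ has rank one, we have $\|p_{j-1}p_jv\|=\|p_{j-1}p_j\|\,\|p_jv\|$, so that
\[\|p_{j-1}h_jv\|\geq c\|p_jv\|-\eta\|v\|\geq\tfrac c2\big(\|p_jv\|+\eta\|v\|\big)\geq\tfrac c2\|h_jv\|.\]
By descending induction on $j$, we get $\|h_1\cdots h_n\|\geq(c/3)^n$. As $\|h_j\|\leq2$, the number $\sum_jN_i(g_j)-N_i(g_1\cdots g_n)$ lies in $[0,n\log(6/c)]$. We conclude by (F1).
\end{proof}

\subsection{A four-term estimate}

\begin{lemma*}
Let $S\subset G$ be finite. There is $C$ such that, for $s,s'\in S$, $g\in G$ and every $i$,
\[\big|N_i(sgs')-N_i(sg)-N_i(gs')+N_i(g)\big|\leq Ce^{-\alpha_i(\mu(g))}.\]
If $k$ is non-Archimedean, the left-hand side vanishes when $\alpha_i(\mu(g))$ is large enough.
\end{lemma*}

\begin{proof}
The left-hand side is bounded, so we may assume that $\alpha_i(\mu(g))$ is large. The Cartan decomposition gives an operator $p=v\otimes f$ of rank one with
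\[\|\rho_i(g)-p\|=O\big(e^{-\alpha_i(\mu(g))}\|\rho_i(g)\|\big).\]
Replacing $\rho_i(g)$ by $p$ changes each of the four logarithms by $O(e^{-\alpha_i(\mu(g))})$. After this replacement their alternating sum is zero, because $\|ApB\|=\|Av\|\,\|f\circ B\|$. The last claim holds because $N_i$ then takes its values in the discrete group $\log|k^*|$.
\end{proof}

\subsection{Contracting elements}

\begin{definition*}
An element $a\in G$ is \emph{contracting} if $[a^n]$ converges to a point $a^+$ of rank one when $n\to+\infty$, and to a point $a^-$ of rank one when $n\to-\infty$.
\end{definition*}

In this case $\alpha_i(\mu(a^n))\to\infty$ for every $i$ when $|n|\to\infty$ \cite[Lemma 3.5]{Be}. If $a$ is \emph{loxodromic}, that is if $\lambda(a)\in\fa^{++}$, then all the $\rho_i(a^{\pm1})$ are proximal. Hence $a$ is contracting and $\mu(a^n)-n\lambda(a)$ is bounded for $n\geq0$.

\begin{lemma*}[{\cite[Lemma 4.3]{Be}}]
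Let $\Gamma_0$ be a Zariski-dense subgroup of $G$ and let $O_1,\dots,O_m$, with $m\geq2$, be open cones of $\fa^{++}$ that meet $\ell_{\Gamma_0}$. There are $\gamma_1,\dots,\gamma_m\in\Gamma_0$ such that:
\begin{enumerate}[label=\roman*)]
\item $\lambda(\gamma_j)\in O_j$ for every $j$;
\item $(g^+,h^+)$ is composable for all $g,h\in\{\gamma_1^{\pm1},\dots,\gamma_m^{\pm1}\}$ with $gh\neq1$;
\item for every $T\geq1$, the group generated by $\gamma_{m-1}^T$ and $\gamma_m^T$ is Zariski-dense.
\end{enumerate}
\end{lemma*}

\begin{framed}
\centering In 3.2, 3.3 and in sections 4 and 5, the field is $\R$.\\ In section 6, it is non-Archimedean.
\end{framed}

\section{Construction of finitely generated groups}

In this section we prove Theorem 1.2.a and Corollary 1.3. We place one generator on each edge of the cone. The errors made in multiplying these generators could push the product out of the cone. To absorb them, we conjugate each generator by a long element that points into the interior.

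\subsection{Groups with prescribed generators}

\begin{proposition*}
Let $\Gamma_0$ be a Zariski-dense subgroup of $G$. Let $\Omega\subset\ell_{\Gamma_0}$ be a symmetric closed convex cone that meets $\fa^{++}$ and spans the same subspace $E$ as $\ell_{\Gamma_0}$. Let $a_1,\dots,a_t\in\Gamma_0$ be contracting elements such that the vectors $\mu(a_j^n)$, for $n\in\Z$, stay at bounded distance from $\Omega$.

Then $\Gamma_0$ contains a Zariski-dense free subgroup $\Gamma$ of rank $t+2$ such that:
\begin{enumerate}[label=\roman*)]
\item $\ell_\Gamma\subset\Omega$;
\item $\Gamma$ contains a conjugate of a positive power of each $a_j$;
\item for every $i$ and $R$, the set $\{\gamma\in\Gamma\mid\alpha_i(\mu(\gamma))\leq R\}$ is finite. In particular, $\Gamma$ is discrete.
\end{enumerate}
\end{proposition*}

\begin{proof}
The interior $\Omega^\circ$ of $\Omega$ in $E$ is symmetric and contained in $\fa^{++}$. Fix $Y\in\Omega^\circ$. Let $\mu'$ be the orthogonal projection of $\mu$ to $E$. By (F3), $\mu-\mu'$ is bounded on $\Gamma_0$.

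Lemma 2.4 gives $\gamma_1,\dots,\gamma_{t+2}\in\Gamma_0$ with $\lambda(\gamma_j^{\pm1})\in\Omega^\circ$. After conjugating $a_j$ by a suitable $g\in\Gamma_0$, we may assume that the pairs $(\gamma_j^+,a_j^\pm)$ and $(a_j^\pm,\gamma_j^-)$ are composable. Indeed, these are finitely many Zariski-open conditions on $g$, and each of them is nonempty because the $\rho_i$ are irreducible. For each $x=a_j^n$, choose $z(x)\in\Omega$ with $\|\mu'(x)-z(x)\|\leq C_1$, where $C_1$ does not depend on $x$.

Let $T$ be a large integer and $b_j=\gamma_j^T$. We define $\Gamma$ as the group generated by
\[c_j=b_j\,a_j^T\,b_j^{-1}\quad(1\leq j\leq t),\qquad c_{t+1}=b_{t+1},\qquad c_{t+2}=b_{t+2}.\]
It is Zariski-dense and satisfies ii).

Let $w$ be a nontrivial reduced word in the $c_j$. We write each maximal power $c_j^n$ with $j\leq t$ as the product of three factors $b_j$, $a_j^{Tn}$, $b_j^{-1}$, and the other maximal powers as products of factors $b_j^{\pm1}$. In total there are $m\geq1$ factors of the form $b=b_j^{\pm1}$, and at most $m$ factors of the form $x=a_j^{Tn}$.

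For large $T$, each factor is close to one of the points $\gamma_j^\pm$, $a_j^\pm$, and consecutive factors correspond to composable pairs. By Lemma 2.2,
\[\mu'(w)=\sum_xz(x)+\sum_b\mu'(b)+e,\qquad e\in E,\quad\|e\|\leq(2C+C_1)m,\]
where $C$ does not depend on $T$. Since $\frac1T\mu'(\gamma_j^{\pm T})$ converges to a point of $\Omega^\circ$, we can choose $T$ so that the ball of $E$ with center $\mu'(b)$ and radius $2C+C_1$ lies in $Y+\Omega$ for every $b$. Sharing $e$ equally among the $m$ factors $b$, we obtain
\begin{equation}\label{eq:word}
\mu'(w)\in mY+\sum_xz(x)+\Omega.
\end{equation}
This shows that $w\neq1$, so that $\Gamma$ is free. With (F3), it also gives i). Finally, by \eqref{eq:word}, a bound on $\alpha_i(\mu(w))$ bounds $m$ and all the numbers $\alpha_i(z(x))\geq0$. As the $a_j$ are contracting, this bounds the exponents $n$, which proves iii).
\end{proof}

\subsection{Generators on a wall}

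\begin{lemma*}
$(k=\R)$ Let $X\in\fa^+$ be a vector on which exactly one simple root $\alpha$ vanishes, and let $H$ be the coroot of $\alpha$. There is a contracting element $a$ such that $\lambda(a)=X$ and, for large $n$,
\[\mu(a^n)=nX+t_nH\qquad\text{with } t_n=\log n+o(1).\]
\end{lemma*}

\begin{proof}
Let $K$ be the maximal compact subgroup used to define $\mu$. A nonzero vector of the root space $\fg_\alpha$ gives a morphism $\varphi:\SL(2,\R)\to G$ that sends the rotations into $K$ and $\operatorname{diag}(e^t,e^{-t})$ to $\exp(tH)$. Its image commutes with $\exp X$. We take $a=\exp(X)\,\varphi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

The singular value decomposition of $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ gives $a^n=\kappa_n\exp(nX+t_nH)\kappa_n'$, where $t_n=\log n+o(1)$ and $\kappa_n,\kappa_n'$ are convergent sequences in $K$. Every simple root tends to $+\infty$ along $nX+t_nH$. Hence this vector is $\mu(a^n)$ for large $n$, and both $[a^n]$ and $[a^{-n}]$ converge to points of rank one.
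\end{proof}

\subsection{Real groups}

\begin{proof}[Proof of Theorem 1.2.a]
In both cases $\Omega$ is polyhedral. Let $X_1,\dots,X_t$ span its edges. If $X_j\in\fa^{++}$, we set $a_j=\exp X_j$. Otherwise $r=2$, exactly one simple root $\alpha$ vanishes on $X_j$, and we take $a_j$ from Lemma 3.2. Near $X_j$, the cone $\Omega$ coincides with the half-plane $\{\alpha\geq0\}$, so that $\mu(a_j^n)\in\Omega$ for large $n$. Negative powers are covered by the symmetry of $\Omega$.

We apply Proposition 3.1 with $\Gamma_0=G$. The cone $\ell_\Gamma$ is contained in $\Omega$, is convex and contains every $X_j$. It is therefore equal to $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary 1.3]
Choose $X\neq0$, $\alpha$ and $a$ as in Lemma 3.2. Apply Proposition 3.1 with $\Gamma_0=G$, $\Omega=\fa^+$, $t=1$ and $a_1=a$. By ii), $\lambda(\Gamma)$ contains an unbounded subset of $\ker\alpha$. By iii), a bounded neighborhood of $\ker\alpha$ contains only finitely many points of $\mu(\Gamma)$.
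\end{proof}

\section{Cones that prevent distortion}

In this section we prove Theorem 1.3 and its analog for semigroups. We first find directions in the walls near which a regular limit cone forces slow growth (4.1 and 4.2). We then show that slow growth prevents distortion (4.3).

\subsection{Narrow vectors}

Let $\theta$ be the Cartan involution associated with $K$. For $X\in\fa^+$, let $L_X$ be the centralizer of $X$ in $G$, let $K_X=K\cap L_X$, let $U_X$ be the unipotent group with Lie algebra $\bigoplus_{\beta(X)>0}\fg_\beta$, and let $U_X^-=\theta(U_X)$.

\begin{definition*}
A nonzero vector $X\in\fa^+$ is \emph{narrow} if $\mu(U_X)$ does not meet $\fa^{++}$.
\end{definition*}

Since $\mu\circ\theta=\imath\circ\mu$, the set $\mu(U_X^-)$ then does not meet $\fa^{++}$ either. Since $U_{\imath X}$ is conjugate to $U_X^-$ under $K$, the vector $\imath X$ is also narrow.

\begin{lemma*}
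Suppose that $r\geq3$. If $\Sigma$ is not of type $F_4$, there is a narrow vector. If $\Sigma$ is not of type $A_3$, $A_4$, $E_6$ or $F_4$, there is a narrow vector fixed by $\imath$.
\end{lemma*}

\begin{proof}
The question depends only on the noncompact part of $\fg$.

\underline{1st case}: $\Sigma$ is reducible. Take $X=\imath X$ in the Cartan subspace of one simple factor. Then $U_X$ lies in this factor, and the roots of the other factors vanish on $\mu(U_X)$.

\underline{2nd case}: $\Sigma$ is of type $A_{n-1}$, with $n\geq4$. Then $\fg=\mathfrak{sl}(n,\mathbb{F})$ with $\mathbb{F}=\R$, $\mathbb{C}$ or $\mathbb{H}$. For $X=(n-1,-1,\dots,-1)$, an element $u\in U_X$ is unitarily conjugate into a $2\times2$ block. For $X=(1,0,\dots,0,-1)$, the middle parts of the first row and of the last column of $u$ give two vectors of $\mathbb{F}^{n-2}$, and $u$ is unitarily conjugate into a $4\times4$ block. So $\mu(u)$ has two zero coordinates for the first vector if $n\geq4$, and for the second one if $n\geq6$.

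\underline{3rd case}: $\Sigma$ is of type $B_r$, $C_r$, $BC_r$ with $r\geq3$, or $D_r$ with $r\geq4$. In the usual coordinates $e_1,\dots,e_r$, take $X=(1,0,\dots,0)$, which is fixed by $\imath$. The roots of $U_X$ are the $e_1\pm e_j$ and possibly $e_1$, $2e_1$. Let $\beta_0=e_1+e_2$ and let $Y=\sum Y_\beta$ be in the Lie algebra of $U_X$. After conjugating by $K_X$, we may assume that $\|Y_{\beta_0}\|$ is maximal on the orbit of $Y$, for the scalar product defined by $\theta$ and the Killing form.

We claim that $Y_\beta=0$ for $\beta=e_1\pm e_j$ with $j\geq3$. If $Y_{\beta_0}=0$, this holds because $\beta$ is conjugate to $\beta_0$ by an element of the Weyl group that fixes $X$. Suppose that $Y_{\beta_0}\neq0$. The root $\delta=\beta-\beta_0$ vanishes on $X$, and $\beta_0-\delta$ is not a root. For $T\in\fg_\delta$, we differentiate $\|Y_{\beta_0}\|^2$ along $T+\theta T$, which lies in the Lie algebra of $K_X$. We get
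\[0=\langle[\theta T,Y_\beta],Y_{\beta_0}\rangle=-\langle Y_\beta,[T,Y_{\beta_0}]\rangle.\]
For the $\mathfrak{sl}_2$-triple defined by $Y_{\beta_0}$, the spaces $\fg_\delta$ and $\fg_\beta$ are the spaces of weights $-1$ and $1$ of the module $\bigoplus_n\fg_{\beta+n\beta_0}$. Hence $[\fg_\delta,Y_{\beta_0}]=\fg_\beta$, and $Y_\beta=0$.

Thus $Y$ lies in the $\theta$-stable semisimple subalgebra generated by the root spaces $\fg_\beta$ with $\beta\in\R e_1+\R e_2$. Its Cartan subspace is $\{e_3=\dots=e_r=0\}$, which is contained in the kernel of a root. So $\mu(\exp Y)\notin\fa^{++}$.

\underline{4th case}: $\Sigma$ is of type $E_6$, $E_7$ or $E_8$. All the roots have the same multiplicity $d$. Let $M$ be the centralizer of $\fa$ in $K$. Take $X$ so that the roots vanishing on it form a system of type $D_5$, $E_6$ or $E_7$ respectively. Let $n_0$ and $n_1$ be the numbers of positive roots that vanish and that do not vanish on $X$. Then $(n_0,n_1)$ is $(20,16)$, $(36,27)$ or $(63,57)$, and
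\[\dim K_X-\dim U_X=\dim M+d(n_0-n_1)>\dim M.\]
So the centralizer in $K$ of any $u\in U_X$ has dimension greater than $\dim M$. This centralizer commutes with $u\theta(u)^{-1}$, which is conjugate under $K$ to $\exp(2\mu(u))$. Hence $\mu(u)\notin\fa^{++}$. Finally, $\imath$ is the identity for $E_7$ and $E_8$.
\end{proof}

\subsection{Slow growth}

For a unit vector $X\in\fa^+$ and $0<\eps\leq\frac12$, we set
\[\cC_\eps(X)=\fa^+\cap\{tX+Z\mid t\geq0,\ \|Z\|\leq\eps t\}.\]

\begin{lemma*}
There is $h>0$, depending only on $G$, with the following property. Let $X$ be a narrow unit vector, $0<\eps\leq\frac12$ and $C_0>0$. Let $\Gamma$ be a Zariski-dense discrete subsemigroup with regular limit cone. Then there is $C$ such that
\[\#\{x\in F\mid\|\mu(x)\|\leq R\}\leq C(1+R)e^{h\eps R}\qquad(R\geq0)\]
for every subset $F$ of $G$ that satisfies:
\begin{enumerate}[label=\roman*)]
\item $\mu(F)$ is contained in the $C_0$-neighborhood of $\cC_\eps(X)$;
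\item $x^{-1}y\in\Gamma\cup\Gamma^{-1}$ for all distinct $x,y\in F$.
\end{enumerate}
\end{lemma*}

\begin{proof}
The set $U_X^-L_XU_X$ is an open neighborhood of $1$. By compactness, every element of $K$ can be written $\kappa_0\,n\,l\,u$, with $\kappa_0$ in a fixed finite subset of $K$ and $(n,l,u)$ in a fixed compact subset of $U_X^-\times L_X\times U_X$.

Let $x\in F$ with $\|\mu(x)\|\leq R$. By i), there is an integer $t$ with $0\leq t\leq2R+O(1)$ and $\|\mu(x)-tX\|\leq2\eps R+O(1)$. Write $x=\kappa_0nlu\exp(\mu(x))\kappa'$ with $\kappa'\in K$. Conjugation by $\exp(-\mu(x))$ does not expand $U_X$. Therefore
\[x=\kappa_0\,n\,\exp(tX)\,m\,y,\]
where $y$ stays in a fixed compact set and $m=l\exp(\mu(x)-tX)\in L_X$ satisfies $\|\mu(m)\|\leq2\eps R+O(1)$.

Volume grows at most exponentially in $G/K$. So the points $mK$ are covered by $O(e^{h\eps R})$ balls of radius one, where $h$ depends only on $G$. We sort the elements $x$ according to $\kappa_0$, to $t$ and to a ball containing $mK$. This gives $O((1+R)e^{h\eps R})$ classes.

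If $x$ and $x'$ are distinct and in the same class, then
\[x^{-1}x'=y^{-1}\cdot\big(m^{-1}\exp(-tX)\,n^{-1}n'\exp(tX)\,m\big)\cdot m^{-1}m'y'.\]
The middle factor is in $U_X^-$ and the two others are bounded. As $X$ is narrow, (F2) shows that $\mu(x^{-1}x')$ is at bounded distance from the walls. By ii) and (F3), it is also at bounded distance from the regular cone $\ell_\Gamma\cup\imath\ell_\Gamma$. Hence it is bounded. Since $\Gamma$ is discrete, the classes have bounded cardinality.
\end{proof}

\subsection{Absence of distortion}

\begin{proposition*}
Let $X$ be a narrow unit vector. There is $\eps>0$ such that every finitely generated Zariski-dense discrete subsemigroup $\Gamma$ whose limit cone is regular and contained in $\cC_\eps(X)$ is undistorted.
\end{proposition*}

With Lemma 4.1, this proves Theorem 1.3: we take $X=\imath X$, and for $\cC$ the interior of $\cC_\eps(X)$.

\begin{proof}
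Choose $i$ with $\alpha_i(X)>0$, so that $\chi_i(X)>0$, and write $N=N_i$. There is $c>0$ such that, for all small $\eps$, we have $\alpha_i(v)\geq c\chi_i(v)$ and $\chi_i(v)\geq c\|v\|$ on $\cC_\eps(X)$. We fix such an $\eps$ with $h\eps<c^2/4$. By (F1) and (F3), for $\gamma\in\Gamma$,
\[\alpha_i(\mu(\gamma))\geq cN(\gamma)-O(1)\qquad\text{and}\qquad N(\gamma)\geq c\|\mu(\gamma)\|-O(1).\]
In particular $N(\gamma)\to\infty$ when $|\gamma|\to\infty$.

Let $s_1\cdots s_n$ be a geodesic word. No constant below depends on this word. For $0\leq p\leq q\leq n$, set $\gamma_{p,q}=s_{p+1}\cdots s_q$ and $f(p,q)=N(\gamma_{p,q})$.

For fixed $p$, the elements $\gamma_{p,q}$ are distinct and Lemma 4.2 applies to them. For fixed $q$, it applies to the elements $\gamma_{p,q}^{-1}$, with $\imath X$ in place of $X$. So in each row and each column, the inequality $f\leq R$ has $O(e^{cR/4})$ solutions. Summing, we get
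\begin{equation}\label{eq:tails}
\sum_{q\,:\,f(p,q)\geq R}e^{-cf(p,q)}\leq C_1e^{-3cR/4},\qquad
\sum_{p\,:\,f(p,q)\geq R}e^{-cf(p,q)}\leq C_1e^{-3cR/4}.
\end{equation}
Call \emph{mixed difference} of $f$ on a rectangle the alternating sum of its values at the four corners. The function $f$ varies by a bounded amount between adjacent points. By Lemma 2.3, its mixed difference on a unit square is thus at most $C_2e^{-cf(p,q)}$ in absolute value, where $(p,q)$ is any corner of the square.

Choose $R_0$ with $C_1^2C_2e^{c}e^{-cR_0/2}\leq1$, and $l\geq1$ such that $N(\gamma)\geq R_0$ whenever $|\gamma|\geq l$. Let $m$ be an integer with $l\leq m\leq n-l$, and let $Q=[0,m-l]\times[m+l,n]$. Let $(p_0,q_0)$ be an integer point of $Q$ where $f$ is minimal, and let $R=f(p_0,q_0)\geq R_0$. We claim that
\[D(p,q):=f(p,q)-f(p,q_0)-f(p_0,q)+R\]
satisfies $|D|\leq1$ on $Q$.

We argue by induction on $|p-p_0|+|q-q_0|$. If $p=p_0$ or $q=q_0$, then $D(p,q)=0$. Otherwise $D(p,q)$ is, up to sign, the sum of the mixed differences on the unit squares of the rectangle with opposite corners $(p_0,q_0)$ and $(p,q)$. In each of these squares, take the corner $(p',q')$ closest to $(p_0,q_0)$. By induction,
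\[f(p',q')\geq f(p',q_0)+f(p_0,q')-R-1.\]
Since $f\geq R$ on $Q$, the inequalities \eqref{eq:tails} give
\[|D(p,q)|\leq C_2e^{c(R+1)}\sum_{p'}e^{-cf(p',q_0)}\sum_{q'}e^{-cf(p_0,q')}\leq C_1^2C_2e^ce^{-cR/2}\leq1.\]
This proves the claim.

The functions $f$ and $D$ have the same mixed difference on $Q$. Hence
\[f(0,n)\geq f(0,m+l)+f(m-l,n)-f(m-l,m+l)-4\geq f(0,m)+f(m,n)-C_3.\]
Finally, choose $l'\geq l$ such that $N(\gamma)\geq C_3+1$ whenever $|\gamma|\geq l'$. Cutting a geodesic word for $\gamma$ into $\lfloor|\gamma|/l'\rfloor$ subwords of length at least $l'$, we obtain $N(\gamma)\geq\lfloor|\gamma|/l'\rfloor$. So $\Gamma$ is undistorted.
\end{proof}

\section{Generic cones}

In this section we prove Theorem 1.2.b. The regular limit cones of undistorted semigroups depend on finitely many parameters in a Lipschitz way, whereas convex cones form an infinite-dimensional space when $r\geq3$.

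Let $\phi=\alpha_1+\dots+\alpha_r$. We identify a nonzero closed cone of $\fa^+$ with its section by the hyperplane $\{\phi=1\}$. Let $\cK$ be the space of nonzero closed convex cones of $\fa^+$, endowed with the Hausdorff distance between sections, and let $\cK^\imath$ be the subspace of symmetric cones. Both spaces are compact. In each of them, the regular cones with nonempty interior form a dense open set.

\subsection{Lipschitz dependence}

\begin{proposition*}
The regular limit cones of finitely generated undistorted Zariski-dense subsemigroups form a countable union of Lipschitz images of bounded subsets of Euclidean spaces.
\end{proposition*}

\begin{proof}
Let $(s_1,\dots,s_m)$ generate such a semigroup $\Gamma$. By (F3), we have $\alpha_i(\mu(\gamma))\geq c|\gamma|-C$ for every $i$. Let $w_1w_2$ be a geodesic word. The number $N_i(w_1w_2)-N_i(w_1)-N_i(w_2)$ is a telescoping sum of the expressions of Lemma 2.3, in which $g$ runs over the products of a proper suffix of $w_1$ by a proper prefix of $w_2$. It is therefore bounded by a constant multiple of $\sum_{p,q\geq0}e^{-c(p+q)}$. So there is an integer $M$ such that, for all $i$, $j$, $\gamma\in\Gamma$ and all geodesic words $w_1w_2$,
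\begin{equation}\label{eq:M}
\|\rho_i(s_j)\|\leq M,\qquad|\gamma|\leq M\|\mu(\gamma)\|+M,\qquad\|\rho_i(w_1)\|\,\|\rho_i(w_2)\|\leq M\|\rho_i(w_1w_2)\|.
\end{equation}

View $G$ as a group of matrices. The equalities between words in the $s_j$ are determined by the ideal of rational polynomials that vanish at the entries of the $s_j$. By Hilbert's basis theorem, there are only countably many such ideals. We thus divide the generating tuples into countably many classes, according to $m$, to $M$ and to this ideal. Two tuples in the same class have the same geodesic words.

Let $(s_j)$ and $(s_j')$ be in the same class, generating $\Gamma$ and $\Gamma'$, and let
\[\delta=\max_{i,j}\|\rho_i(s_j')-\rho_i(s_j)\|.\]
Let $w$ and $w'$ be the two values of a geodesic word of length $n$. Write $\rho_i(s'_j)=\rho_i(s_j)+e_j$ and expand $\rho_i(w')$. A term with $q$ factors $e_j$ contains $q+1$ subwords of $w$, possibly empty. Applying the last inequality of \eqref{eq:M} $2q$ times, and using $\|\rho_i(s_j)\|\geq1$, we see that this term has norm at most $(M^2\delta)^q\|\rho_i(w)\|$. Hence
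\[\|\rho_i(w')\|\leq(1+M^2\delta)^n\|\rho_i(w)\|.\]
Exchanging the two tuples, we get $|N_i(w')-N_i(w)|\leq M^2\delta n$. By (F1) and \eqref{eq:M},
\[\|\mu(w')-\mu(w)\|\leq C_M\,\delta\,\|\mu(w)\|+C_M,\]
where $C_M$ depends only on $M$ and $G$.

We pass to asymptotic cones using (F3). Every $v\in\ell_\Gamma$ is within $C_M\delta\|v\|$ of $\ell_{\Gamma'}$, and conversely. So on each class, the limit cone is a Lipschitz function of the bounded family of matrices $(\rho_i(s_j))_{i,j}$.
\end{proof}

\subsection{The size of the space of cones}

\begin{lemma*}
Suppose that $r\geq3$. Every nonempty open subset of $\cK$ or of $\cK^\imath$ contains bi-Lipschitz images of cubes of every dimension.
\end{lemma*}

\begin{proof}
Let $D$ be the section of a regular cone of this open set, and let $q\geq1$. As $\dim\ker\phi\geq2$, we can choose nonzero vectors $v_1,\dots,v_q\in\ker\phi$ such that the sets of lines $\{\R v_j,\R\imath v_j\}$ are pairwise disjoint. Let $Z_j$ be the Minkowski sum $[-v_j,v_j]+[-\imath v_j,\imath v_j]$. Its support function on $\ker\phi$ is
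\[h_j(x)=|\langle v_j,x\rangle|+|\langle\imath v_j,x\rangle|.\]
These functions are linearly independent, since $h_j$ is the only one that is not differentiable at a general point of $v_j^\perp$.

For small $t_j\geq0$, the convex sets $D+\sum_jt_jZ_j$ stay in our open set. The Hausdorff distance between two of them is the sup norm of $\sum_j(t_j-t_j')h_j$ on the unit sphere, and this is a norm of $t-t'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem 1.2.b]
A Lipschitz image of a bounded subset of a Euclidean space has finite upper box dimension, and so has its closure. By Lemma 5.2, it is nowhere dense in $\cK$, and its intersection with $\cK^\imath$ is nowhere dense in $\cK^\imath$. The cones that are not regular also form nowhere dense sets. By Proposition 5.1, the limit cones of finitely generated undistorted Zariski-dense subsemigroups thus form a meagre subset of $\cK$, and the symmetric ones form a meagre subset of $\cK^\imath$. This proves $\gamma$).

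Now let $X$ be a narrow unit vector given by Lemma 4.1, and let $\eps$ be given by Proposition 4.3. Consider the convex cones $\Omega$ with nonempty interior such that $\Omega\setminus\{0\}$ lies in the interior of $\cC_\eps(X)$. They form a nonempty open subset of $\cK$, which meets $\cK^\imath$ if $\imath X=X$. Any finitely generated Zariski-dense discrete subsemigroup with such a limit cone is undistorted. Baire's theorem now gives $\alpha$) and $\beta$).
\end{proof}

\section{Non-Archimedean fields}

In this section we prove Theorem 1.4. The four-term estimate is now an identity, and this replaces the arguments of sections 4 and 5.

\subsection{Rationality of the limit cone}

\begin{proposition*}
Let $\Gamma$ be a finitely generated Zariski-dense discrete subsemigroup whose limit cone is regular. Then $\ell_\Gamma$ is a rational polyhedral cone.
\end{proposition*}

\begin{proof}
By Lemma 2.3 and (F1), there is $R\geq0$ such that, for all generators $s,s'$,
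\begin{equation}\label{eq:exact}
\nu(sgs')=\nu(sg)+\nu(gs')-\nu(g)\qquad\text{if }\min_i\alpha_i(\nu(g))\geq R.
\end{equation}
By (F3) and discreteness, $\min_i\alpha_i(\nu(\gamma))\to\infty$ when $|\gamma|\to\infty$. Choose $l\geq1$ such that this minimum is at least $R$ for $|\gamma|\geq l$. For any word $w=s_1\cdots s_n$ with $n\geq l$, define the rational vector
\[F(w)=\nu(s_1\cdots s_l)+\sum_{j=1}^{n-l}\big(\nu(s_j\cdots s_{j+l})-\nu(s_j\cdots s_{j+l-1})\big).\]
We have $F=\nu$ on words of length $l$ and $l+1$, and $F(sws')=F(sw)+F(ws')-F(w)$ for every word $w$ of length at least $l$. By induction, $F=\nu$ on geodesic words of length at least $l$.

The vector $F(ww')-F(w)-F(w')$ takes only finitely many values. Let $B\geq0$ bound the absolute values of the $\alpha_i$ on them. Choose $l'\geq l$ such that $\min_i\alpha_i(\nu(\gamma))\geq R+B$ for $|\gamma|\geq l'$. Call a word \emph{locally geodesic} if its subwords of length at most $2l'$ are geodesic.

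A locally geodesic word $w$ of length at least $l$ satisfies $\min_i\alpha_i(F(w))\geq R$. Indeed, either it is geodesic, or it can be cut into geodesic subwords of lengths between $l'$ and $2l'$. By \eqref{eq:exact} and induction on the length, it follows that $\nu(w)=F(w)$ for all these words.

Consider the finite directed graph whose vertices are the geodesic words of length $2l'-1$ and whose edges are the geodesic words of length $2l'$. An edge $e$ goes from its prefix $e_-$ to its suffix, and we give it the weight $F(e)-F(e_-)$. The paths of this graph correspond to the locally geodesic words $w$ of length at least $2l'-1$. Up to a bounded error, $\mu(w)$ is the total weight of the path.

Every path decomposes into simple cycles and a simple path. By (F3), $\ell_\Gamma$ is therefore contained in the convex cone generated by the weights of the simple cycles, which are rational and finite in number. Conversely, going many times around a simple cycle shows that its weight is in $\ell_\Gamma$. As $\ell_\Gamma$ is convex, the two cones are equal.
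\end{proof}

\subsection{Elements with prescribed direction}

\begin{lemma*}
Let $\Gamma_0$ be a Zariski-dense subgroup and $X\in\fa^{++}$ a rational vector in the relative interior of $\ell_{\Gamma_0}$. There is $a\in\Gamma_0$ such that $\lambda(a)$ is a positive multiple of $X$.
\end{lemma*}

\begin{proof}
Let $E$ be the span of $\ell_{\Gamma_0}$. By Lemma 2.4, there are loxodromic elements $\gamma_1,\dots,\gamma_m\in\Gamma_0$ such that all the pairs $(\gamma_j^+,\gamma_{j'}^+)$ are composable and the $\lambda(\gamma_j)$ generate a convex cone that is a neighborhood of $X$ in $E$. All these vectors being rational, we can write $X=\sum_jx_j\lambda(\gamma_j)$ with positive rational numbers $x_j$.

Divided by the $n$-th power of its dominant eigenvalue, $\rho_i(\gamma_j^n)$ converges to a projector $\pi_{i,j}$ of rank one. The operator $\pi_{i,1}\cdots\pi_{i,m}$ has rank one and nonzero trace $\tau_i$. Define a rational vector $Z$ by $\chi_i(Z)=\log|\tau_i|$.

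Since $k$ is non-Archimedean, the spectral radius is constant near any operator that is not nilpotent. Hence, for fixed $q\geq1$ and all sufficiently large exponents $n_{p,j}$, the element
\[a=\prod_{p=1}^q\big(\gamma_1^{n_{p,1}}\cdots\gamma_m^{n_{p,m}}\big)\qquad\text{satisfies}\qquad\lambda(a)=qZ+\sum_{p,j}n_{p,j}\lambda(\gamma_j).\]
In particular $Z\in E$. So we can choose $q$ such that $qZ=\sum_jz_j\lambda(\gamma_j)$ with integers $z_j$. Let $n$ be a large integer such that all the $nx_j$ are integers, and choose large exponents with $\sum_pn_{p,j}=nx_j-z_j$. Then $\lambda(a)=nX$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem 1.4]
The conditions are necessary by Proposition 6.1 and because the limit cone of a group is symmetric.

Conversely, let $\Omega$ be a regular symmetric rational polyhedral convex cone, and let $E$ be its span. Quint's theorem \cite{Qu} states that every symmetric closed convex cone of $\fa^+$ whose span is generated by its rational vectors is the limit cone of a Zariski-dense subgroup. We apply it to $E\cap\fa^+$ and obtain a group $\Gamma_0$.

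The edges of $\Omega$ are rational and lie in $E\cap\fa^{++}$, which is open in $E$. By Lemma 6.2, there are loxodromic elements $a_1,\dots,a_t\in\Gamma_0$ whose Jordan projections span these edges. They satisfy the hypotheses of Proposition 3.1. The resulting group is finitely generated, Zariski-dense and discrete. Its limit cone is convex, is contained in $\Omega$ and contains the edges of $\Omega$, so it is equal to $\Omega$.
\end{proof}

\end{document}
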